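# Real spectra of complex PT-symmetric Hamiltonians with the Mathews–Lakshmanan position dependent mass: a proof for all powers K ≥ 1 and all couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the potentials $ig\,m(x)^\gamma x^{2K+1}$ for a particle of mass $m(x)=1/(1+x^2)$, with the one-parameter von Roos kinetic energy. Rath classified eight such Hamiltonians numerically as broken or unbroken. We prove that the spectrum is real and positive for every $K\ge1$, every $g>0$ and every $0\le\gamma\le1$. The eigenvalues are algebraically simple, except when $K=\gamma=1$ and $\sqrt{g+1/4}$ is an integer, where infinitely many Jordan blocks appear. In particular the potential $i\,m(x)x^3$, reported as broken, is unbroken.

**PACS:** 03.65.Ge

**Key words:** von Roos, pseudo-momentum, Mathews–Lakshmanan mass, PT symmetry, unbroken spectra, Green transform

## 1. Introduction

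A position dependent mass requires an ordering of the kinetic energy. Von Roos [1] gave a family of self-adjoint orderings. Cruz y Cruz, Negro and Nieto [2] used one of them for several masses, including that of the Mathews–Lakshmanan oscillator [3]. Rath [4] added the potentials $ix^{2K+1}$ and $i\,m(x)x^{2K+1}$ and diagonalised the Hamiltonians in an oscillator basis for $K=0,\dots,3$. These Hamiltonians commute with PT, so their spectra are symmetric about the real axis. The symmetry is called *unbroken* when the whole spectrum is real.

After a change of variable, the potentials are of the type $(i\sinh y)^\alpha\cosh^\beta y$, studied numerically by Fernández, Guardiola, Ros and Znojil [5]. The closest rigorous results concern constant mass:

- Dorey, Dunning and Tateo [6] proved reality for $ix^3$ and related power potentials.
- Shin treated a class of polynomials [7], and then $ix^{2K+1}$ for all $K\ge1$ [8].
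- Ramond [9] proved that the eigenvalues of $ix^{2K+1}$ are algebraically simple.

For $K\ge2$, the proofs in [8, 9] use an induction over Stokes sectors that rests on the rotational symmetry of a pure power. The position dependent mass destroys this symmetry. For $\gamma>0$ it also makes the potential singular at the poles of the mass. We have found no earlier reality proof for these singular potentials with $K\geq 1$.

We borrow the comparison of Hadamard products from [6], and the ratio we study is a cross-ratio of the kind used in [9]. The Green transform is Hille's [10]. In place of the induction we use a reference point that moves with the energy, a winding number argument that does not require holomorphy, and explicit zero-free paths.

## 2. Kinetic energy and pseudo-momentum

We take the pseudo-momentum and kinetic energy of [2, 4]:

$$P=m^{-1/4}\,p\,m^{-1/4},\qquad T=P^2=-m^{-1/4}\partial_x\,m^{-1/2}\partial_x\,m^{-1/4},\qquad m=\frac1{1+x^2}.$$

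The map $f(x)\mapsto\sqrt{\cosh y}\,f(\sinh y)$ is unitary on $L^2(\mathbb R)$ and sends $P$ to $-i\,d/dy$. The general mass $m_0/(1+\alpha^2x^2)$ only rescales the coupling and the unit of energy.

## 3. Position dependent Hamiltonian in complex space

Consider

$$H=T+ig\,m(x)^\gamma x^{2K+1},\qquad g>0,\quad 0\le\gamma\le1 .$$

Negative $g$ follows by parity. **Case I** of [4] is $\gamma=0$ and **case II** is $\gamma=1$, both with $g=1$. With $n=2K+1$ and $b=2\gamma$, Section 2 gives

$$H=-\frac{d^2}{dy^2}+iw(y),\qquad w(y)=g\,\frac{\sinh^n y}{\cosh^b y},$$

taken on its maximal domain in $L^2(\mathbb R)$.

**Theorem.** *Let $K\ge1$, $g>0$ and $0\le\gamma\le1$. The spectrum of $H$ consists of infinitely many eigenvalues, all real and positive.*

1. *If $(K,\gamma)\ne(1,1)$, every eigenvalue is algebraically simple.*
2. *If $(K,\gamma)=(1,1)$, put $\nu=\sqrt{g+1/4}$. The spectrum contains that of the Friedrichs operator*
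$$H_{\rm rad}=-\frac{d^2}{ds^2}+g\,\frac{\cosh^3s}{\sinh^2s}\quad\text{on }(0,\infty).$$
*If $\nu$ is not an integer, every eigenvalue of $H$ is algebraically simple. If $\nu$ is an integer, $H$ has a Jordan block of size two at each eigenvalue of $H_{\rm rad}$, and its other eigenvalues are simple.*

## 4. Method for locating the energies

### 4.1 Spectral determinant

Put $t=iy$, and write $t=\sigma+is$. Primes denote $d/dt$. The eigenvalue equation becomes

$$u''=(E-V)u,\qquad V(t)=(-1)^Kg\,\frac{\sin^nt}{\cos^bt}. \tag{1}$$

The function $V$ is holomorphic for $|\sigma|<\pi/2$ and continues to $s>0$. It is real on $(-\pi/2,\pi/2)$, and $|V|$ increases strictly on $[0,\pi/2)$. Hence $u^*(t,E)=\overline{u(\bar t,\bar E)}$ solves (1) whenever $u$ does. Along any path we have the Green transform

$$d(\bar uu')=|u'|^2\,d\bar t+(E-V)|u|^2\,dt. \tag{2}$$

Let $N=n-b$ and $\sigma_*=\pi/(2N)$. As $s\to+\infty$,

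$$V=2^{-N}g\,e^{Ns}e^{iN(\sigma_*-\sigma)}\bigl(1+O(e^{-2s})\bigr).$$

We apply the Liouville–Green theorem [11, Ch. 6, Thm 11.1], with $E$ placed in the error term. It gives a solution, entire in $E$, such that for large $s$ and $0\le\sigma\le\sigma_*$

$$u(t,E)=V^{-1/4}\exp\Bigl(i\int_{\sigma_*+i}^tV^{1/2}dt\Bigr)(1+\epsilon),\qquad |\epsilon|\le \exp\bigl(C(1+|E|)e^{-Ns/2}\bigr)-1. \tag{3}$$

The corresponding estimate holds for $u'$. Thus $u$ and $u'$ tend to zero in this half-strip, and every independent solution grows.

For large $|E|$, apply (3) at $s=N^{-1}\log|E|$ and Gronwall's inequality below that height. For fixed $t$ this gives $\log|u|\le C|E|^{1/2}\log|E|$. So $u(t,\cdot)$ has order at most $1/2$ and is a Hadamard product of genus zero.

Define

$$F(E)=u(0,E),\qquad D(E)=uu^{*\prime}-u'u^*.$$

The Green function of $H-E$ is a constant multiple of $u(iy_>)u^*(iy_<)/D$. By (3) it is Hilbert–Schmidt when $D\neq0$. Hence the spectrum is the zero set of $D$, and it is symmetric under conjugation. Each eigenspace is one-dimensional, so the algebraic multiplicity equals the order of the pole of the resolvent, which is the order of the zero of $D$. Since $w$ is real, integration by parts shows that every eigenvalue has $\operatorname{Re}E>0$.

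Integrating (2) along the positive imaginary axis gives, at $t=0$,

$$\operatorname{Im}(\bar uu')=\int_0^\infty\bigl(|u_y|^2-\operatorname{Re}E\,|u|^2\bigr)dy,\qquad \operatorname{Re}(\bar uu')=\int_0^\infty(\operatorname{Im}E-w)|u|^2dy. \tag{4}$$

On the real axis, $\operatorname{Im}(\bar uu')$ has derivative $\operatorname{Im}E\,|u|^2$. Therefore

$$u(t,E)\neq0\qquad\text{if }\ \operatorname{Re}E\le0,\ \ \operatorname{Im}E\ge0,\ \ 0\le t<\pi/2. \tag{5}$$

**Lemma 1.** *The function $F$ has infinitely many zeros $\mu_j$. They lie in the open first quadrant, and $\sum_j\operatorname{Im}\mu_j=\infty$.*

*Proof.* The location follows from (4). The same identity on $y\ge1$ puts the zeros of $u(i,\cdot)$ in $\operatorname{Re}E>0$. Its Hadamard product then gives $|u(i,E)|\ge|u(i,0)|>0$ for $E<0$.

For $E<0$ we also have $|u|_{yy}\ge|E||u|$ on $y\geq0$. Since $u$ decays, $|F(E)|\ge e^{\sqrt{|E|}}|u(i,E)|$. So $F$ is not a polynomial, and it has infinitely many zeros.

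Suppose $\operatorname{Im}\mu_j\to0$ along a subsequence. Then $\operatorname{Re}\mu_j\to\infty$, and on $0\le y\le2$ the solution is a multiple of $\sin(\sqrt{\mu_j}\,y)+o(1)$. Eventually $\int_0^1|u|^2dy\le2\int_1^2|u|^2dy$. By (4), $\operatorname{Im}\mu_j\ge\frac13\inf_{y\ge1}w>0$, a contradiction. ∎

### 4.2 A criterion for unbroken spectra

Let $\Omega$ be the closed first quadrant of the $E$-plane.

**Proposition 2.** *Let $0<t_*<\pi/2$. Suppose $\tau:\Omega\to[0,t_*]$ is continuous, positive for $E\neq0$, and equal to $t_*$ for large $|E|$. Assume that*

*(i) $u(\tau(E),E)\ne0$ for all $E\in\Omega$;*

*(ii) $V\le E$ on $[0,\tau(E)]$ for all real $E\ge0$.*

*Then $D$ has infinitely many zeros, all real and simple.*

*Proof.* Let $C,S$ solve (1) with $C=S'=1$ and $C'=S=0$ at $t=0$. If $S(\tau,E)=0$ with $\tau>0$, then

$$\int_0^\tau\bigl(|S'|^2+(E-V)|S|^2\bigr)dt=0.$$

This is impossible for non-real $E$, and by (ii) also for $E\geq0$. So $S(\tau,E)/\tau$, read as $1$ when $\tau=0$, is continuous and zero-free on $\Omega$. By Lemma 1 and (i),

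$$\Phi(E)=D(E)\,\frac{S(\tau,E)/\tau}{F^*(E)\,u(\tau,E)}$$

is $D$ times a continuous zero-free function on $\Omega$. The identity $Fu^*-F^*u=DS$ gives

$$1+\tau\Phi=\frac{F(E)\,u^*(\tau,E)}{F^*(E)\,u(\tau,E)}. \tag{6}$$

We show that $\Phi$ takes no positive value on the boundary of a large quarter disc.

*Real side.* The right side of (6) has modulus one, so $\operatorname{Re}\Phi\le0$.

*Imaginary side.* Put $L(E)=u'(0,E)/F(E)$. By (4), $\operatorname{Im}L>0>\operatorname{Im}L^*$. Applying (2) to the solution that vanishes at $\tau$ gives $\operatorname{Im}(C/S)(\tau,E)\ge0$. Hence

$$\tau\Phi=\frac{L^*-L}{L+(C/S)(\tau,E)}$$

has its numerator in the open lower half-plane and its denominator in the open upper half-plane. So $\Phi\notin[0,\infty)$. If $\tau(0)=0$, then $\Phi(0)=L^*-L$ and the same conclusion holds.

*Large arc.* Here $\tau=t_*$. By (i) and (5), only finitely many zeros $\eta_k$ of $u(t_*,\cdot)$ lie in the closed upper half-plane. Hadamard's factorisation gives

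$$|1+\tau\Phi|=\prod_j\Bigl|\frac{E-\mu_j}{E-\bar\mu_j}\Bigr|\ \prod_k\Bigl|\frac{E-\bar\eta_k}{E-\eta_k}\Bigr|.$$

All factors are at most one, except those of the finitely many $\eta_k$ just mentioned. Keep these, together with finitely many $\mu_j$ whose imaginary parts have a larger sum. Lemma 1 allows this choice. Then for some $c>0$,

$$\log|1+\tau\Phi|\le-\frac{\operatorname{Im}E}{|E|^2}\,(c+o(1))\le0$$

for large $|E|$. So $\operatorname{Re}\Phi\le0$ on the arc.

*Counting.* Choose a large arc that avoids the zeros of $D$. Indent the real side by small semicircles above the real zeros of $D$, of orders $k_1,k_2,\dots$. The winding number of $\Phi$ along this contour equals that of $D$. It is therefore the number $Z$ of non-real zeros enclosed.

Off the semicircles, use the branch $\arg\Phi\in(0,2\pi)$. At the two ends of a semicircle this branch lies in $[\pi/2,3\pi/2]$, so its two values differ by at most $\pi$. Along the semicircle, the argument changes by $-k_j\pi+o(1)$. Letting the semicircles shrink gives

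$$0\le2\pi Z\le\pi\sum_j(1-k_j).$$

Thus $Z=0$ and every $k_j=1$.

Finally, let $E\to+\infty$ along the real axis. Each factor in (6) belonging to a large $\mu_j$ gains at least $\pi-o(1)$ in argument. Only finitely many factors lose argument. So (6) equals $1$ infinitely often, and $D$ has infinitely many zeros. ∎

### 4.3 Zero-free paths

Write $E=E_1+iE_2\in\Omega$ and fix $\omega\in[0,\pi/9]$. Consider a path that comes from $s=+\infty$ inside $0\le\sigma\le\sigma_*$. Describe its direction by $dt=-ie^{i\theta}dr$, where $r$ is arc length. Thus $\theta=0$ is downward and $\theta=\pi/2$ is rightward.

For $J=\operatorname{Re}(e^{-i\omega}\bar uu')$, equation (2) gives

$$\frac{dJ}{dr}=\sin(\theta+\omega)|u'|^2+\Bigl\{\operatorname{Im}\bigl[(E_1-V)e^{i(\theta-\omega)}\bigr]+E_2\cos(\theta-\omega)\Bigr\}|u|^2.$$

So $J$ is nondecreasing wherever

$$-\omega\le\theta\le\omega+\frac\pi2,\qquad \operatorname{Im}\bigl[(E_1-V)e^{i(\theta-\omega)}\bigr]\ge0. \tag{7}$$

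It is also nondecreasing rightward along the real axis wherever

$$V\le E_1+E_2\tan\omega. \tag{8}$$

Initially $J=0$. On each path below, the last inequality in (7) is strict on the first piece. Hence $J>0$, and so $u\ne0$, at the endpoint.

To follow the argument of $V$ in the half-strip $0<\sigma<\pi/2$, $s>0$, write

$$\sin t=i|\sin t|e^{-iA},\qquad \cos t=|\cos t|e^{-iB}.$$

Then

$$\tan A=\tan\sigma\coth s,\qquad \tan B=\tan\sigma\tanh s,\qquad \tan(A-B)=\frac{\sin2\sigma}{\sinh2s}. \tag{9}$$

In particular $0<B<\sigma<A<\pi/2$, and

$$V=|V|e^{-i\chi},\qquad \chi=nA-bB-\frac\pi2. \tag{10}$$

On the vertical line $\sigma=\sigma_*$ we have $\chi>N\sigma_*-\pi/2=0$, provided $\sigma_*<\pi/2$.

### 4.4 The case K ≥ 2

Now $n\ge5$ and $\sigma_*\le\pi/6$. Put

$$\delta=\frac{\pi}{2n},\qquad \psi=\frac{10}{9}\,\delta\le20^\circ,\qquad \rho=0.84 .$$

The decimal bounds below are evaluations of elementary functions.

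**Lemma 3.** *The set $\Gamma=\{\chi=0\}$ is an arc from $0$ to $\sigma_*+i\infty$ inside $0<\sigma<\sigma_*$. Along it, $V$ increases from $0$ to $\infty$. Its upward tangent is $ie^{-i\psi_0}$ with $0<\psi_0\le\psi$.*

*Proof.* By (9), the angles $A,B$ determine $t$. So $\Gamma$ is parametrised by $0<B<\sigma_*$, with $A=\delta+bB/n<\sigma_*$. The imaginary part of $e^{2iA}(\sin^2t+\cos^2t-1)=0$ gives

$$\lambda:=|\cos t|^{-2}=\frac{\sin2(A-B)}{\sin2A}<1.$$

Also $V'/V=\cot t\,(n-b+b\lambda e^{2iB})\neq0$. Therefore $V$ is monotone on $\Gamma$, the tangent is parallel to $V/V'$, and

$$\psi_0=A-B+\arg(n-b+b\lambda e^{2iB})>0.$$

For $p\ge q\geq0$, the function $x\mapsto\arg(p+qe^{ix})$ is concave on $[0,\pi)$. It is thus at most $qx/(p+q)$. Using this and then $b\le2$, we obtain

$$\psi_0\le\delta+B\Bigl[\frac{4\lambda}{n-2+2\lambda}-1+\frac2n\Bigr].$$

The bracket is at most $6/n-1$, which is negative for $n\ge7$.

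Let $n=5$. If $B\le10^\circ$, then $\psi_0\le18^\circ+B/5\le20^\circ$. If $B\ge10^\circ$, then $A-B\le12^\circ$ and $2A\le60^\circ$. Hence $\lambda\le\sin24^\circ/\sin44^\circ<0.6$, and the bracket is again negative. ∎

It follows that $|t|$ increases along $\Gamma$, and that $\Gamma$ stays within the angle $\psi$ of the imaginary axis.

**Lemma 4.** *Let $t_0\in\Gamma$ and $R=|t_0|\le0.95$. There is $\kappa\le\min(0.61,\sin2\psi)$ such that*

$$|V(t)|\le\kappa\,V(t_0)\Bigl(\frac{|t|}{\rho R}\Bigr)^5\qquad\text{for }|t|\le\rho R. \tag{11}$$

*Proof.* Put $f(t)=\sin^5t/\cos^2t=t^5e^{\Xi(t)}$. The standard series for $\log(\sin t/t)$ and $\log\cos t$ give

$$\Xi(t)=\sum_{k\ge1}c_kt^{2k},\qquad c_k=\frac{(2\cdot4^k-7)\,\zeta(2k)}{k\pi^{2k}}>0,\qquad c_2=\frac5{36}.$$

Hence $|\Xi(t)|\le\Xi(0.8)<0.178$. Since $4\psi<\pi/2$, we have $\operatorname{Re}t_0^4>0$, and so

$$\operatorname{Re}\Xi(t_0)\ge-\bigl[\Xi(0.95)-c_2\,0.95^4\bigr]>-0.195.$$

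As $e^{0.373}\rho^5<0.61$, we get $|f(t)|\le0.61\,|f(t_0)|\,(|t|/\rho R)^5$.

It remains to treat the other factors of $V=\pm gf\sin^{n-5}t\,\cos^{2-b}t$. The function $\sinh^2x-x^2$ increases, and $\cos2\psi>\rho^2$. Therefore

$$|\cos t_0|^2\ge1+\sinh^2(R\cos\psi)-R^2\sin^2\psi\ge\cosh^2(\rho R)\ge|\cos t|^2.$$

By convexity of $\sinh$,

$$|\sin t|\le\sinh(\rho R)\le\frac{\rho}{\cos\psi}\sinh(R\cos\psi)\le\frac{\rho}{\cos\psi}|\sin t_0|.$$

For $n\ge7$ we have $\rho/\cos\psi<0.87$. So (11) holds with $\kappa=0.61\cdot0.87^{\,n-5}$.

The inequality $\kappa\le\sin2\psi$ follows from $0.61<0.64$ for $n=5$, and from $0.462<0.478$ for $n=7$. Each further step $n\to n+2$ multiplies $\kappa$ by less than $0.76$, and $\sin2\psi$ by at least $n/(n+2)\ge7/9$. ∎

Let $E_*$ be the value of $V$ at the point of $\Gamma$ with modulus $0.95$. Put $t_*=0.95\rho=0.798$, and define

$$\tau(E)=\max\{t\in[0,t_*]:\ |V(t)|\le E_1+E_2\tan\psi\}.$$

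This function satisfies every hypothesis of Proposition 2 except possibly (i). For $E_1=0$, (i) follows from (5). We now construct paths for $E_1>0$.

**Large energies: $E_1\ge E_*$.** By (11), $|V|\le0.61E_1$ on $[0,t_*]$, so $\tau(E)=t_*$. Take $\omega=0$.

*First piece.* Descend the line $\sigma=\sigma_*$ to the height $s=0.45$. We have

$$\frac{\tan\sigma_*}{\tan3\delta}\le\frac{\tan\frac{\pi}{2(n-2)}}{\tan\frac{3\pi}{2n}}<0.42<\tanh0.45.$$

Indeed, for $n=5,7,9$ the middle ratio is below $0.42$, $0.41$, $0.40$ respectively. For $n\ge11$ it is at most $n/(3n-6)<0.41$. By (9), $A<3\delta$ on this piece. Hence $0<\chi<\pi$, so $\operatorname{Im}V<0$ and (7) holds strictly.

*Second piece.* Continue in a straight line with $\theta=20^\circ$ to the real axis. Both ends of this segment have modulus less than $0.691$. By (11),

$$|V|\le0.61\,(0.691/0.798)^5E_*<0.3E_1<E_1\sin20^\circ,$$

so (7) holds.

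*Third piece.* Move right to $t_*$. Condition (8) holds there.

**Small energies: $0<E_1<E_*$.** Take $\omega=\psi$. Let $t_0\in\Gamma$ satisfy $V(t_0)=E_1$, and put $R=|t_0|<0.95$.

*First piece.* Descend $\Gamma$ to $t_0$. Here $V>E_1$ and $-\psi\le\theta<0$ by Lemma 3. So (7) holds, with its last inequality strict.

*Second piece.* Continue in a straight line with $\theta=\psi$. Write $t=i|t|e^{-i\varphi}$, and stop at the point $t_1$ where $\varphi=\frac52\delta=\frac94\psi$. On this line

$$\operatorname{Re}(e^{-i\psi}t)=|t|\sin(\varphi+\psi)$$

is constant and at most $R\sin2\psi$. Hence

$$|t_1|\le R\,\frac{\sin2\psi}{\sin(13\psi/4)}\le R\,\frac{\sin40^\circ}{\sin65^\circ}<0.71R.$$

In particular $\sigma<0.48$ on this piece. As $\sigma$ increases and $s$ decreases, (9) shows that $A$ and $A-B$ increase. So $\chi=NA+b(A-B)-\pi/2$ increases from zero. At $t_1$,

$$\tan A=\tan\frac{5\delta}2\cdot\frac{\tan\sigma}{\sigma}\cdot\frac{s}{\tanh s}
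\le\tan\frac{5\delta}2\,\Bigl(1+\frac{3\sigma^2}8\Bigr)\Bigl(1+\frac{s^2}3\Bigr)
<\frac65\tan\frac{5\delta}2<\tan3\delta,$$

where we used $\sigma^2+s^2<0.46$. Thus $0\le\chi<\pi$ on the whole piece. So $\operatorname{Im}V\le0$, which gives (7).

*Third piece.* On the disc $|t|\le\rho R$ define

$$z(t)=t-\frac1{E_1}\int_0^tV\,dt .$$

By (11), $\operatorname{Re}z'>0$ and

$$|z-t|\le\frac{0.61}{6}\,\frac{|t|^6}{(\rho R)^5}.$$

So $z$ is univalent. It is real and increasing on the real axis, and it preserves the upper half-plane. By Rouché's theorem its image contains the disc $|z|<0.75R$.

We have $|z(t_1)-t_1|<0.032R$, so $|z(t_1)|<0.742R$. The ray from $z(t_1)$ in the direction $-ie^{i\psi}$ meets the real axis at a point of modulus at most

$$\frac{\sin2\psi+0.032}{\cos\psi}\,R<0.72R.$$

This segment lies in $|z|<0.75R$. We follow its preimage, which runs from $t_1$ to a real point $\ell$ with $|\ell|<\rho R$.

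Since $dz=(1-V/E_1)\,dt$, on this path $\theta=\psi-\arg(E_1-V)$. Therefore the imaginary part in (7) is zero. Moreover $|\arg(E_1-V)|\le\arcsin\kappa\le2\psi$, so $-\psi\le\theta\le3\psi$. Thus (7) holds.

*Fourth piece.* By (11), $|V|\le0.61E_1$ on $[-\rho R,\rho R]$. So $\ell<\rho R\le\tau(E)$, and (8) holds on $[\ell,\tau(E)]$. Move right to $\tau(E)$.

This proves (i) in all cases. Proposition 2 now gives the Theorem for $K\ge2$.

### 4.5 The case K = 1

Here $V\le0$ on $[0,\pi/2)$.

**The range $\gamma<1$.** We have $\sigma_*<\pi/2$. By (10), $0<\chi<\pi$ on the whole half-line $\sigma=\sigma_*$, $s>0$. So (7) holds strictly there with $\omega=\theta=0$. Proposition 2 applies with $\tau\equiv\sigma_*$.

**The value $\gamma=1$.** Now $\sigma_*=\pi/2$ is a double pole of $V$. On the line $t=\pi/2+is$, equation (1) is the eigenvalue equation of $H_{\rm rad}$. By (3), $u$ is real on this line for real $E$.

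The potential is even about the pole. Hence there is a Frobenius solution

$$v(t,E)=r^{1/2+\nu}h(r^2,E),\qquad r=\frac\pi2-t,\qquad h(0,E)=1,$$

entire in $E$ and real for real $E$ and $0\le t<\pi/2$. On the line above the pole,

$$v=e^{-i\pi(1+2\nu)/4}\,\tilde v,\qquad \tilde v=s^{1/2+\nu}h(-s^2,E).$$

Let $Q(E)=u\,\partial_s\tilde v-\tilde v\,\partial_su$. This is a real entire function. By Sturm–Liouville theory its zeros are simple and positive, and they are the infinitely many eigenvalues of $H_{\rm rad}$.

With $\beta=\pi(3+2\nu)/4$, we have

$$uv'-u'v=e^{-i\beta}Q,\qquad u^*v'-u^{*\prime}v=e^{i\beta}Q.$$

The linear relation between $u$, $u^*$ and $v$, evaluated at $t=0$, reads

$$D(E)\,v(0,E)=Q(E)\,M(E),\qquad M=e^{-i\beta}F^*-e^{i\beta}F. \tag{12}$$

By Lemma 1 and the Hadamard product, $|F|<|F^*|$ in the upper half-plane, and $\arg F$ has positive derivative on the real axis. So $M$ has only real simple zeros. By (12), every eigenvalue is real, and therefore positive.

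For $E>0$ we have $E-V>0$ on $[0,\pi/2)$, so convexity gives $v(0,E)>0$. Hence the order of a zero of $D$ is the sum of its orders for $Q$ and $M$.

At a zero of $Q$, $u=c\tilde v$ with $c$ real and nonzero. Then $e^{i\beta}F=c\,e^{i\pi(1+\nu)}v(0,E)$, which gives

$$M(E)=2ic\,\sin(\pi\nu)\,v(0,E).$$

If $\nu$ is not an integer, $Q$ and $M$ have no common zero. If $\nu$ is an integer, every zero of $Q$ is a zero of $M$, and so a double zero of $D$. This completes the proof of the Theorem. ∎

## 5. Result and Discussion

Table 1 compares the numerical classification of [4] with the exact one, at $g=1$.

**Table 1.** Spectra with the Mathews–Lakshmanan mass.

| Hamiltonian in [4] | Potential | Reported in [4] | Exact result |
|---|---|---|---|
| $H^{(1)}$ | $ix$ | broken | real (known, [5]) |
| $H^{(2)},H^{(3)},H^{(4)}$ | $ix^3,\ ix^5,\ ix^7$ | unbroken | real and simple |
| $H^{(5)}$ | $imx$ | broken | broken (known, [12]) |
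| $H^{(6)}$ | $imx^3$ | broken | real and simple |
| $H^{(7)},H^{(8)}$ | $imx^5,\ imx^7$ | unbroken | real and simple |

The two rows with $K=0$ are not new. For $H^{(1)}$, the shift $y\to y-i\pi/2$ used in [5] turns $i\sinh y$ into $\cosh y$, so the spectrum is that of a self-adjoint operator.

The operator $H^{(5)}$ has the Scarf II potential [12]. The function $(\cosh y)^{-a}e^{-ic\arctan\sinh y}$, with $a+\frac12\pm c=\sqrt{\frac14\pm g}$, solves its eigenvalue equation with $E=-a^2$. At $g=1$ this function is square integrable and $E$ is not real. Thus, in the two families of [4] at unit coupling, $H^{(5)}$ is the only broken Hamiltonian for any $K\geq0$.

The degeneracies at $g=\frac34,\frac{15}4,\frac{35}4,\dots$ for the potential $ig\,m(x)x^3$ do not break the symmetry, because the spectrum is real on both sides of each of them. They resemble the level crossings of Znojil's exactly solvable spiked oscillator [13].

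The negative pseudo-momentum values tabulated in [4] hold for every level. For a normalised eigenfunction $\Psi$ with real energy, the current $j=\operatorname{Im}(\bar\Psi\Psi_y)$ satisfies $j_y=w|\Psi|^2$ and vanishes at $y=\pm\infty$. Since $w$ has the sign of $y$, we get $j<0$ everywhere, and $\langle\Psi|P|\Psi\rangle=\int j\,dy<0$.

We have not treated $K=0$ with $0<\gamma<1$. Nor does the Theorem cover the von Roos orderings that add a multiple of $\cosh^{-2}y$ to the potential.
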